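# The Price of Truthfulness in Multi-parameter, Multi-slot Bandit Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of exact truthfulness in repeated ad auctions where each advertiser has several ads, up to $k$ of the $m$ ads are shown in each of $T$ rounds, and the click-through rates (CTRs) must be learned. The cost depends sharply on whether an ad's CTR can be affected by the ads shown with it.

Without such externalities, we give a stochastically truthful mechanism with regret $\tilde O(k\sqrt{mT})$ for every downward-closed feasibility constraint. With arbitrarily small externalities, we prove that no stochastically truthful mechanism does noticeably better in the worst case than showing random ads, until $T$ is exponential in $k$. At all horizons the regret is at least $\min\{T,\,2^{\Omega(k)}\sqrt T\}$, up to a factor $O(k\log (2kT))$. These bounds hold even if every CTR is known in advance to any prescribed precision, so that a non-truthful algorithm has nothing to learn.

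**Keywords.** algorithmic mechanism design, multi-parameter mechanisms, combinatorial semi-bandits, cyclic monotonicity.

## 1 Introduction

We show that exact truthfulness is cheap in a broad class of multi-parameter learning problems, and that an arbitrarily small departure from this class makes it exponentially expensive.

In a multi-armed bandit (MAB) mechanism, advertisers bid once, and the mechanism then allocates impressions while it learns the CTRs. If each advertiser has a single ad, truthful mechanisms learn essentially as fast as unconstrained algorithms (Babaioff, Kleinberg and Slivkins, 2015).

Babaioff, Kleinberg and Slivkins (2013), henceforth BKS, considered advertisers with several ads. They showed that every cyclically monotone allocation rule can be given truthful payments in a single run. They also ruled out nontrivial mechanisms that are truthful for every realization of the clicks. This led them to *stochastic truthfulness*: truthfulness in expectation over the clicks, whatever the CTRs are. They gave a mechanism that improves modestly on showing a random ad, and left the optimal performance as their major open problem.

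Behind that problem is a broader question: does truthfulness restrict learning when types are multi-dimensional? We study it for auctions that show a *slate* of up to $k$ ads in each round. There may be exponentially many slates.

**An exponential price of truthfulness.** Suppose all CTRs are known to lie in $[(1-\eta)p,\,p]$, for a tiny $\eta>0$, but may depend on the slate within this interval. Showing the highest bid in each slot achieves a $1-\eta$ fraction of the optimal welfare, with no learning at all. If each advertiser has one ad, competing for one slot, second prices make this rule exactly truthful.

If an advertiser has many ads, we prove that *no* stochastically truthful mechanism has a noticeably better approximation ratio than random selection, unless $T=2^{\Omega(k)}$ (Theorem 3.1). At longer horizons the regret is $2^{\Omega(k)}\sqrt T$, up to a logarithmic factor. Neither bound depends on $\eta$. To our knowledge, this is the first exponential separation between bandit algorithms and randomized, stochastically truthful mechanisms.

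The reason is that multi-parameter truthfulness imposes *equations* on the allocation. With a finite horizon these equations are polynomial in the CTRs. If they hold on a small open set, they hold everywhere, including at CTRs that the designer knows to be impossible. We use impossible CTRs to hide the good slates.

**Truthful learning without externalities.** Now let each CTR be completely unknown but independent of the slate. For every downward-closed family of slates, we give a stochastically truthful mechanism with regret $O(k\sqrt{mT}\log^{3/2}T)$ (Theorem 4.1). It needs only $O(m\log T)$ calls to an oracle for the best slate.

Without incentives, the optimal worst-case regret is $\tilde\Theta(\sqrt{kmT})$ (Kveton et al., 2015). So truthfulness costs at most a factor $\tilde O(\sqrt k)$. The special case $k=1$ answers the open problem of BKS, in the sense of regret, up to logarithmic factors.

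The positive result also shows that the form of the lower bound is right. For $k$ slots with two candidate ads each, we obtain the following optimal regrets, up to factors polynomial in $k$ and $\log T$.

| | no incentive constraints | stochastically truthful |
|---|---|---|
| unknown CTRs, no externalities | $\sqrt T$ | $\sqrt T$ |
| CTRs known up to $\eta$, externalities allowed | at most $\eta T$ | $\min\{T,\,2^{\Theta(k)}\sqrt T\}$ |

Our lower bounds concern exact truthfulness, the solution concept of BKS, and do not apply to approximate truthfulness. Our mechanism uses the payments of BKS and inherits their large variance.

**Related work.** Most work on MAB mechanisms is single-parameter. Babaioff, Sharma and Slivkins (2014) and Devanur and Kakade (2009) proved $\Omega(T^{2/3})$ lower bounds for deterministic, ex-post truthful mechanisms. Gatti et al. (2015) treat several slots and externalities. Hu and Simchi-Levi (2026) obtain near-optimal regret for adversarial clicks. Kandasamy et al. (2023) allow multi-parameter types, in a model where agents report their rewards, and prove asymptotic truthfulness. Wilkens and Sivan (2012) observe that small errors in the CTRs can destroy the truthfulness of VCG payments. In our lower bounds, no payment rule can repair the damage.

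Dughmi et al. (2017) obtain exact incentive compatibility from samples by means of Bernoulli factories, whose sample size is bounded only in expectation. We must work with a fixed horizon, and must count the samples themselves as part of the allocation. Our impossibility result is close in spirit to that of Jehiel et al. (2006) for deterministic ex-post implementation. Hiding good outcomes from a mechanism is a familiar device in black-box lower bounds, such as that of Chawla, Immorlica and Lucier (2012).

We use several known ideas. Truthful allocations have path-independent line integrals (Rochet, 1987; Archer and Kleinberg, 2014). BKS exploit polynomial dependence on the CTRs in their analysis of maximal-in-distributional-range rules. The choice probabilities of a perturbed maximizer form a gradient (McFadden, 1981). Our exploration schedule adapts phased elimination (Even-Dar, Mannor and Mansour, 2006; Chen et al., 2014).

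## 2 Preliminaries

**Slates and clicks.** There are $n$ agents and $m$ *items*. An item is typically an ad or an (ad, slot) pair. There is a known downward-closed family $\mathcal F$ of slates, which contains all singletons and has no set of more than $k$ items.

In each round $\tau\le T$ the mechanism shows a slate $S_\tau$. Each $e\in S_\tau$ is clicked independently with probability $\mu(e,S_\tau)$, and the mechanism observes the clicks. We call $\mu$ the *CTR table*. It has *no externalities* if $\mu(e,S)$ does not depend on $S$.

Each item is owned by one agent, who has a private value $v_e\in[0,1]$ per click. An agent's *type* is his vector of values. Type spaces are closed under multiplication by scalars in $[0,1]$. Agents bid once, before the first round, and are risk-neutral with quasi-linear utilities. Allocation rules are measurable in the bids. The model of BKS, with values in $[0,1]$, is the case $k=1$.

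**Game-theoretic properties.** A mechanism is *truthful at $\mu$* if truthful bidding maximizes each agent's expected utility for all bids of the others. The expectation is over the clicks and the mechanism's randomness. It is *stochastically truthful* if it is truthful at every table allowed by the model. Its *regret* is $T\max_{S\in\mathcal F}\sum_{e\in S}v_e\mu(e,S)$ minus the expected welfare under truthful bidding.

**Cyclic monotonicity and payments.** Fix an agent and the others' bids. Let $V(y,y')$ be his expected total value if his type is $y$ and he bids $y'$. An allocation rule is *stochastically CMON* if, in every allowed environment,
$$\sum_{j=0}^{r-1}\big[V(y_{j+1},y_j)-V(y_j,y_j)\big]\le 0\qquad\text{for all types }y_0,\dots,y_r=y_0 .$$
The following result holds for arbitrary multi-parameter domains.

**Theorem 2.1** (BKS, Theorem 3.1; see also Babaioff, Kleinberg and Slivkins, 2015). *Suppose types are non-negative and closed under scaling by $[0,1]$. Let $\mathcal A$ be stochastically CMON and let $\delta\in(0,1)$. There is a stochastically truthful mechanism that runs $\mathcal A$ once, on randomly rescaled bids, and computes payments from that run. The bids are unchanged with probability at least $1-n\delta$, and a truthful agent never pays more than his realized value.*

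## 3 Impossibility result for arbitrarily small externalities

Throughout this section there are $k$ slots, each with its own $q\ge2$ candidate ads. A slate contains at most one ad per slot. A single agent owns all $m=kq$ ads and may have any type in $[0,1]^m$.

**Theorem 3.1.** *Consider a mechanism that is truthful at every CTR table in some nonempty open set.*

*(a) [Approximation] For every $p\in(0,1]$ and $\epsilon\in(0,1)$, there is a nonzero type for which the expected welfare at the table $\mu\equiv p$ is at most*
$$\frac1q+2\epsilon+2T e^{-2\epsilon^4k}$$
*times the optimum.*

*(b) [Regret] There is a type for which the regret at the table $\mu\equiv\frac12$ is*
$$\Omega\!\left(\frac{\min\{T,\;e^{k/40}\sqrt T\}}{k\log(2kT)}\right).$$
*The implied constant is absolute.*

The ratio $1/q$ is achieved by showing a uniformly random ad in each slot. For $k=1$ externalities play no role. Thus part (b) also shows that, in the original model of BKS, regret $\Omega(\sqrt T/\log T)$ is unavoidable however precisely the CTRs are known, short of knowing them exactly.

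### 3.1 Truthfulness constrains the mechanism at all CTRs

Let $C(b,\mu)\in\mathbb R^m_+$ be the vector of expected total clicks when the bid is $b$ and the table is $\mu$. Define
$$U(b,\mu)=\int_0^1 b\cdot C(tb,\mu)\,dt .$$

**Lemma 3.2.** *Under the hypothesis of Theorem 3.1, for every table $\mu$ with entries in $[0,1]$ and all bids $b,b'$,*
$$U(b',\mu)-U(b,\mu)=\int_0^1(b'-b)\cdot C\big(b+t(b'-b),\mu\big)\,dt. \tag{1}$$

*Proof.* First suppose the mechanism is truthful at $\mu$. Let $u(b)$ be the expected utility of a truthful agent of type $b$. Truthfulness says that
$$u(b')\ge u(b)+(b'-b)\cdot C(b,\mu)\qquad\text{for all }b,b'.$$
So $u$ is convex and Lipschitz, with subgradient $C(\cdot,\mu)$. The integral of $C(\cdot,\mu)$ along a segment is therefore the increment of $u$. In particular $U(b,\mu)=u(b)-u(0)$, and (1) follows.

A *history* lists the slates and clicks of all $T$ rounds, and there are finitely many histories. The probability of a history $h$ factors as $\pi_b(h)\,P_h(\mu)$. Here $\pi_b(h)\in[0,1]$ is the probability that the mechanism chooses the slates of $h$ when it is fed the clicks of $h$. The factor $P_h(\mu)$ is a product of terms $\mu(e,S)$ and $1-\mu(e,S)$.

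Hence, for fixed $b$ and $b'$, both sides of (1) are polynomials in $\mu$. They agree on a nonempty open set, so they agree everywhere. ∎

We call $\sum_{e\in S}b_e\mu(e,S)$ the *$b$-value* of $S$ at $\mu$. For any bid $b'$, the quantity $b\cdot C(b',\mu)$ is the expected sum of the $b$-values of the slates shown. For a full slate $B\in[q]^k$, let $\mathbf 1_B$ be its indicator vector, and let $h_B(S)=|S\cap B|$.

### 3.2 Analysis of the approximation ratio: proof of Theorem 3.1(a)

Draw $B\in[q]^k$ uniformly. Obtain $B'$ by resampling each slot of $B$ uniformly, independently with probability $\epsilon$. The pair $(B,B')$ is exchangeable. Put
$$b=\mathbf 1_B,\qquad b'=\mathbf 1_{B'},\qquad g_B=h_B-k/q,\qquad \beta=e^{-2\epsilon^4k}.$$

Fix $B$ and a slate $S$. Then $h_{B'}(S)$ is a sum of $k$ independent indicators, and $\mathbb E\, g_{B'}(S)\le(1-\epsilon)g_B(S)$. The number $\max\{g_B(S),\epsilon k\}$ exceeds this mean by at least $\epsilon^2k$. By Hoeffding's inequality,
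$$\Pr\big[\,g_{B'}(S)\ge\max\{g_B(S),\epsilon k\}\;\big|\;B\,\big]\le\beta. \tag{2}$$
The same bound holds with $B$ and $B'$ exchanged.

**Three tables.** Let $\mu^0\equiv p$. We obtain two more tables by setting all CTRs on certain slates to zero:

- in $\mu^1$, on the slates with $g_{B'}(S)\ge\max\{g_B(S),\epsilon k\}$;
- in $\mu^2$, on the slates with $g_{B'}(S)\ge\epsilon k$.

Note that $\mu^2$ depends only on $B'$. Two runs with the same bid and different tables can be coupled to agree until they show a slate on which the tables differ. All $b$-values and $b'$-values below lie in $[0,pk]$.

**The bid $tb$ does not distinguish $\mu^0$ from $\mu^1$.** Given $B$, the run with bid $tb$ at $\mu^0$ is independent of $B'$. By (2), it shows a slate on which $\mu^0$ and $\mu^1$ differ with probability at most $T\beta$. Integrating over $t$,
$$\mathbb E\,U(b,\mu^0)\le\mathbb E\,U(b,\mu^1)+pkT\cdot T\beta. \tag{3}$$

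**The bid $tb'$ does not distinguish $\mu^2$ from $\mu^1$.** Given $B'$, the run with bid $tb'$ at $\mu^2$ is independent of $B$. The tables $\mu^1$ and $\mu^2$ differ only on slates with $\epsilon k\le g_{B'}(S)<g_B(S)$. By the exchanged form of (2), the run shows such a slate with probability at most $T\beta$. At $\mu^2$, every slate has $b'$-value at most $pk(1/q+\epsilon)$. Therefore
$$\mathbb E\,U(b',\mu^1)\le pkT\,(1/q+\epsilon+T\beta). \tag{4}$$

**The two bids are close.** Every coordinate of $C(\cdot,\mu^1)$ lies in $[0,pT]$, and $\mathbb E|B\setminus B'|\le\epsilon k$. Lemma 3.2 at $\mu^1$ gives
$$\mathbb E\,U(b,\mu^1)\le\mathbb E\,U(b',\mu^1)+pkT\epsilon. \tag{5}$$

Combining (3)–(5), there are $B$ and $t\in(0,1]$ such that
$$b\cdot C(tb,\mu^0)\le pkT\,(1/q+2\epsilon+2T\beta).$$
For the type $tb$, the expected welfare is $t\,b\cdot C(tb,\mu^0)$ and the optimum is $tpkT$. This proves part (a). ∎

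### 3.3 Analysis of long horizons: proof of Theorem 3.1(b)

Put
$$s=\lceil k/2\rceil,\qquad \beta=2e^{-k/20},\qquad \epsilon=\min\{1/4,\;(48\beta T)^{-1/2}\}.$$
Draw $B\in\{1,2\}^k$ uniformly and, independently, a uniformly random set $J$ of $s$ slots. Let $b=\mathbf 1_B$. Let $b'\ge b$ be the bid that, in addition, gives value 1 to both of the first two ads in each slot of $J$.

Let $\mathcal Q$ be the set of $2^s$ full slates all of whose ads have $b'_e=1$. Given $b'$, the slate $B$ is uniform in $\mathcal Q$. Let $\mathcal D$ consist of the slates in $\mathcal Q$ that differ from $B$ in at least $s/4$ slots. Then $B\notin\mathcal D$, and every fixed slate $S$ satisfies
$$\Pr[S\in\mathcal D\mid B]\le\beta,\qquad \Pr[S\in\mathcal Q\setminus\mathcal D\mid b']\le\min\{1/2,\beta\}. \tag{6}$$

For the first bound, $J$ must contain a specified set of at least $s/4$ slots. For $k\ge2$ this has probability at most $(2/3)^{s/4}\le e^{-k/20}$, and for $k=1$ we have $\beta\ge1$. For the second bound, the distance from $S\in\mathcal Q$ to $B$ is $\mathrm{Binomial}(s,1/2)$. It is below $s/4$ with probability at most $\min\{1/2,e^{-s/8}\}$.

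**Three tables.** Let $\mu^0\equiv1/2$. Obtain $\mu^1$ by lowering the CTR of the ad in slot 1 by $\epsilon$ on every slate in $\mathcal D$. Obtain $\mu^2$ by doing the same on every slate in $\mathcal Q$. Write $P_i$ and $\mathbb E_i$ for the law and expectation of a run at $\mu^i$.

We have $\mathrm{KL}(\mathrm{Ber}(x)\|\mathrm{Ber}(y))\le6(x-y)^2$ for $y\in[1/4,1/2]$. By the chain rule, for a common bid,
$$\mathrm{KL}(P_i\|P_1)\le6\epsilon^2\;\mathbb E_i\big[\#\{\tau:\mu^i\text{ and }\mu^1\text{ differ on }S_\tau\}\big]. \tag{7}$$

**The bid $tb'$ loses at $\mu^1$.** Let $N$ count the rounds with $S_\tau\in\mathcal Q\setminus\mathcal D$. Given $b'$, the run with bid $tb'$ at $\mu^2$ is independent of $B$. By (6) and (7), on average over $B$,
$$\mathbb E_2N\le T/2,\qquad \mathrm{KL}(P_2\|P_1)\le6\epsilon^2\beta T\le1/8.$$
Pinsker's and Jensen's inequalities bound the average total variation distance by $1/4$. So $\mathbb E_1N\le3T/4$ on average.

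At $\mu^1$, slates in $\mathcal Q\setminus\mathcal D$ have $b'$-value $k/2$, and all others have $b'$-value at most $k/2-\epsilon$. Since $b'\ge b$ and $C\ge0$, Lemma 3.2 gives
$$\mathbb E\,U(b,\mu^1)\le\mathbb E\,U(b',\mu^1)\le kT/2-\epsilon T/4. \tag{8}$$

**The loss transfers to $\mu^0$.** Now consider the bid $tb$, and let
$$M=\sum_\tau\big(k-h_B(S_\tau)\big)\in[0,kT].$$
At $\mu^1$, the $b$-value of any slate $S$ is at least $k/2-(k-h_B(S))$. So by (8), the average of $\mathbb E_1M$ over $B$, $J$ and $t\in[0,1]$ is at least $\epsilon T/4$.

Pointwise we have $P_1\le2P_0+2(\sqrt{P_1}-\sqrt{P_0})^2$. The sum of $(\sqrt{P_1}-\sqrt{P_0})^2$ over all histories is at most $\mathrm{KL}(P_0\|P_1)$. Hence
$$\mathbb E_1M\le2\,\mathbb E_0M+2kT\cdot\mathrm{KL}(P_0\|P_1).$$

Given $B$, the run at $\mu^0$ is independent of $J$, and it has at most $M$ rounds with $S_\tau\ne B$. By (6) and (7), the average of $\mathrm{KL}(P_0\|P_1)$ over $J$ is at most $6\epsilon^2\beta\,\mathbb E_0M$. Since $\epsilon^2\beta T\le1/48$, the average of $\mathbb E_1M$ over $J$ is at most $3k\,\mathbb E_0M$.

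Let $R$ be the supremum of the regret at $\mu^0$ over all types. The regret of type $tb$ is $t\,\mathbb E_0M/2$, so $\mathbb E_0M\le\min\{kT,2R/t\}$. With $t_0=\epsilon/(24k^2)$,
$$\frac{\epsilon T}{12k}\le\int_0^1\min\{kT,2R/t\}\,dt\le kTt_0+2R\ln(1/t_0).$$
Therefore
$$R\ge \frac{\epsilon T}{48k\ln(24k^2/\epsilon)},\qquad\text{where}\quad \epsilon T=\min\big\{T/4,\;e^{k/40}\sqrt{T/96}\big\}.$$
This proves part (b). ∎

## 4 A stochastic CMON allocation rule without externalities

We work in a slightly more general model. Showing item $e$ produces an observed *signal* $o$, with an unknown distribution $D_e$ that depends neither on the past nor on the slate. Signals within one slate may be correlated.

A type of agent $i$ is a function $v_i(e,o)\ge0$, and values add over items and rounds. Type spaces are closed under scaling by $[0,1]$, and $\sum_iv_i(e,o)\le1$ for every type profile. Stochastic truthfulness now means truthfulness for all distributions $D_e$.

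This model includes Section 2 without externalities. For example, it covers position auctions with a separate unknown CTR for each (ad, slot) pair, where slates are matchings.

**Theorem 4.1.** *For every downward-closed $\mathcal F$ and every $T\ge2$, there is a mechanism with the following properties.*

*(a) [Incentives] It is stochastically truthful, and a truthful agent never pays more than his realized value.*

*(b) [Performance] Its regret is $O(k\sqrt{mT}\log^{3/2}T)$.*

*(c) [Computation] It accesses $\mathcal F$ only through $O(m\log T)$ calls to an oracle that returns a maximum-weight slate for given item weights.*

**Corollary 4.2.** *With arbitrary externalities, there is a stochastically truthful mechanism with regret $O(k\sqrt{|\mathcal F|\,T}\log^{3/2}T)$.*

*Proof.* Treat each nonempty slate as one item whose signal is its click vector. Allow one item per round, divide all values by $k$, and apply Theorem 4.1. ∎

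For $q=2$ in Section 3 we have $|\mathcal F|=3^k$. So the corollary matches Theorem 3.1(b) up to the constant in the exponent and logarithmic factors.

### 4.1 The allocation rule

**Reduction to coins.** For a type $y$, write $\bar y(e)=\mathbb E_{o\sim D_e}\,y(e,o)$. Given bids $b_1,\dots,b_n$, let $\theta=\sum_i\bar b_i\in[0,1]^m$.

To *record a coin* of a shown item $e$ with signal $o$, we flip a coin of bias $\sum_ib_i(e,o)$. The result is $\mathrm{Bernoulli}(\theta_e)$. Our rule uses bids and signals only through these coins, and records at most one coin per round. So the probability $x^\tau_e(\theta)$ that $e$ is shown in round $\tau$ depends only on $\theta$.

**Claim 4.3.** *Suppose that for each round $\tau$ there is a function $\Phi_\tau$ such that*
$$\Phi_\tau(\theta')\ge\Phi_\tau(\theta)+x^\tau(\theta)\cdot(\theta'-\theta)\qquad\text{for all }\theta,\theta'\in[0,1]^m. \tag{9}$$
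*Then the rule is stochastically CMON.*

*Proof.* Fix an agent, the others' bids, and a cycle of types $y_0,\dots,y_r=y_0$. Let $\theta^j$ be the vector $\theta$ when he bids $y_j$. Then $V(y,y_j)=\sum_\tau\bar y\cdot x^\tau(\theta^j)$ and $\bar y_{j+1}-\bar y_j=\theta^{j+1}-\theta^j$. Sum (9) around the cycle and over the rounds. ∎

**Discussion.** Suppose we could observe $\theta$ plus noise whose law does not depend on $\theta$. Choosing the best slate for the noisy vector would satisfy (9), and so would adding a fixed bonus to one item.

There are two obstacles. First, averages of coins do not have this form. Second, we cannot afford accurate estimates of bad items, and (9) must hold exactly, so we cannot ignore the rare runs in which the estimates are misleading.

The next lemma handles both. Its estimates can be coupled so as to be convex functions of $\theta$, with slopes that we can estimate without bias. Moreover, each estimate is close to the previous one *in every run*. The proof is in Section 4.2.

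**Lemma 4.4** (main technical lemma). *Let $L\ge6$ be an integer and let $\lambda\ge2$. Put*
$$\gamma=2^{-L},\qquad\epsilon_j=6\lambda2^{-j},\qquad M_j=2^{L+j+1}+1.$$
*There is a randomized procedure that reads independent coins of unknown bias $\theta\in[0,1]$. At each level $j=0,\dots,L$ it reads $M_j$ new coins and outputs an estimate $w_j\in\mathbb R$ and a weight $r_j\in[1-12\gamma,1]$. It has the following properties.*

*(a) [Stability] In every run, $|w_j-w_{j-1}|\le2\epsilon_j$ for all $j\ge1$.*

*(b) [Accuracy] With probability at least $1-4(L+1)e^{-\lambda}$, we have $|w_j-\theta|\le\epsilon_j$ for all $j$.*

*(c) [Convexity] There are a constant $\zeta>0$ and functions $W_j(\theta,u)$, convex and differentiable in $\theta$, with the following property. For every $\theta$, there is a function $u$ of the run that is uniform on $(0,1)^{L+1}$ and satisfies, for all $j$,*
$$w_j=W_j(\theta,u),\qquad \mathbb E[r_j\mid u]=\zeta^{-1}\,\partial_\theta W_j(\theta,u).$$
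*Moreover, $\mathbb E|w_j|<\infty$.*

**The rule.** Let $\lambda=12+2\ln T$, and let $L$ be the largest integer with $4^L\le T/(m\lambda)$. If $L<6$, show nothing. The regret is then at most $kT\le64k\sqrt{mT\lambda}$.

Otherwise, give each item $e$ its own copy of the procedure, with outputs $w_{e,j}$ and $r_{e,j}$. Write $w_j(S)=\sum_{e\in S}w_{e,j}$, and let $\Gamma_j=5k\epsilon_j$. Ties are broken deterministically.

1. **Initialization.** Show each item alone for $M_0$ rounds, record its coins, and compute its level-0 outputs. Let $A_0=[m]$.

2. **Exploration.** For each $j=0,\dots,L-1$ and each item $e\in[m]$, run a block of $M_{j+1}$ pairs of rounds. The *target* of the block is
$$S_{j,e}\in\arg\max_{S\in\mathcal F,\;S\subseteq A_j}\;\big[w_j(S)+\Gamma_j\mathbf 1\{e\in S\}\big].$$
In each pair, choose one of the two rounds by a fair coin. In that round show $S_{j,e}$, and record a coin of $e$ if $e\in S_{j,e}$. In the other round show each $e'\in S_{j,e}$ independently with probability $2r_{e',j}-1$.

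   After all blocks of level $j$, let $A_{j+1}=\{e:e\in S_{j,e}\}$. Compute the level-$(j+1)$ outputs of the items in $A_{j+1}$.

3. **Exploitation.** The target is a maximizer of $w_L(S)$ over slates $S\subseteq A_L$. In each remaining round, show each item $e$ of the target with probability $r_{e,L}$.

The rule is well defined, since $r_{e,j}\ge1-12/64>1/2$ and $\mathcal F$ is downward-closed. Steps 1 and 2 take at most $12m4^L\le T$ rounds. The block for $e$ is run even when its target omits $e$, so the schedule of blocks does not depend on the bids. In every round of level $j$, each target item $e'$ is shown with probability exactly $r_{e',j}$.

**The unread coins.** For the analysis, draw in advance an independent sequence of $\mathrm{Bernoulli}(\theta_e)$ coins for every item, and run each procedure through level $L$. The rule reads only a prefix of each sequence. This does not change the law of the slates shown, because each recorded coin is $\mathrm{Bernoulli}(\theta_e)$ conditionally on the past.

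Now $w_{e,j}$ is defined for all $e$ and $j$. The next claim shows that the rule always acts as if it knew all of them.

**Claim 4.5.** *In every run, each target maximizes its objective over all of $\mathcal F$.*

*Proof.* Let $\Delta_j(S)=\max_{S'\in\mathcal F}w_j(S')-w_j(S)$. We prove by induction on $j$ that
$$\Delta_j(S)\le\Gamma_j\quad\Longrightarrow\quad S\subseteq A_j. \tag{10}$$
This implies the claim, since any maximizer over $\mathcal F$ of a level-$j$ objective has $\Delta_j\le\Gamma_j$.

The case $j=0$ is trivial. Suppose (10) holds at level $j$, and let $\Delta_{j+1}(S)\le\Gamma_{j+1}$. By Lemma 4.4(a), the estimated value of every slate moves by at most $2k\epsilon_{j+1}$ between the two levels. Thus
$$\Delta_j(S)\le\Gamma_{j+1}+4k\epsilon_{j+1}=9k\epsilon_{j+1}<\Gamma_j,$$
and so $S\subseteq A_j$.

Take any $e\in S$. In the block for $e$, the objective value of $S$ is $w_j(S)+\Gamma_j$. This is strictly larger than the objective value of any slate that omits $e$. Hence $e\in S_{j,e}$, which means $e\in A_{j+1}$. ∎

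**Proof of Theorem 4.1.** We first verify (9). In an initialization round, $x^\tau$ is constant and $\Phi_\tau$ can be taken linear.

Any other round has a fixed level $j$ and a fixed bonus function $a(S)$, equal to $\Gamma_j\mathbf 1\{e\in S\}$ or to zero. Let $u=(u_1,\dots,u_m)$ collect the independent variables given by Lemma 4.4(c), and define
$$\phi(\theta,u)=\max_{S\in\mathcal F}\Big[a(S)+\sum_{e\in S}W_j(\theta_e,u_e)\Big],\qquad\Phi_\tau(\theta)=\zeta^{-1}\,\mathbb E_u\,\phi(\theta,u).$$

Fix $\theta$. The target $S^*$ is determined by the estimates, and hence by $u$. It attains the maximum by Claim 4.5. By the convexity of $W_j$, for every $\theta'$,
$$\phi(\theta',u)\ge\phi(\theta,u)+\sum_{e\in S^*}\partial_\theta W_j(\theta_e,u_e)\,(\theta'_e-\theta_e). \tag{11}$$
On the other hand, Lemma 4.4(c) gives
$$x^\tau_e(\theta)=\mathbb E\big[\mathbf 1\{e\in S^*\}\,r_{e,j}\big]=\zeta^{-1}\,\mathbb E\big[\mathbf 1\{e\in S^*\}\,\partial_\theta W_j(\theta_e,u_e)\big].$$
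The law of $u$ does not depend on $\theta$, so taking expectations in (11) yields (9). By Claim 4.3 the rule is stochastically CMON.

Apply Theorem 2.1 with $\delta=1/(nT)$. This proves part (a), and adds at most $k$ to the regret.

For part (b), all estimates satisfy Lemma 4.4(b) except with probability $4m(L+1)e^{-\lambda}\le1/T$. The exceptional event contributes at most $k$.

Otherwise, by Claim 4.5, the true value of a level-$j$ target is within $2k\epsilon_j+\Gamma_j=7k\epsilon_j$ of the optimum. Randomly dropping items loses at most a further $12\gamma k\le k\epsilon_j$ per round in expectation. Exploration at level $j$ lasts at most $12m2^{L+j}$ rounds, so it contributes $O(mk\lambda2^L)$. Initialization contributes $O(mk2^L)$, and exploitation contributes $O(Tk\lambda2^{-L})$.

Since $2^L=\Theta(\sqrt{T/(m\lambda)})$ and $L\le\lambda$, the total is
$$O\big(mk\lambda L2^L+Tk\lambda2^{-L}\big)=O\big(k\sqrt{mT}\,\lambda^{3/2}\big).$$

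For part (c), there are $mL+1$ targets. Each is found by one oracle call, with negative weights on the items outside $A_j$. ∎

**Open Problem.** *Is the factor $\sqrt k$ between Theorem 4.1 and the non-strategic regret necessary? Which models of externalities with polynomially many parameters admit truthful regret $\mathrm{poly}(m)\sqrt T$?*

### 4.2 Proof of the main technical lemma (Lemma 4.4)

We first analyze a single noisy average. Let $X_1,\dots,X_N$ be independent coins of bias $z\in[0,1]$, with $N\ge2$, and let $\bar X$ be their mean. Let $Z$ be an independent standard logistic variable, and put $Y=\bar X+\sigma Z$.

Let $F(z,y)$ be the distribution function of $Y$. Let $Q(z,u)$ be its quantile function, defined by $F(z,Q(z,u))=u$. The function $F$ is smooth and polynomial in $z$, and $\partial_yF>0$. So $Q$ is smooth.

**Claim 4.6.** *Suppose $\gamma=1/(N\sigma)$ satisfies $\gamma\le\min\{\sigma,1/64\}$. Then, for all $z$ and $u$,*
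$$e^{-\gamma}\le\partial_zQ\le e^\gamma,\qquad|\partial_z^2Q|\le6\gamma.$$
*Moreover, without knowing $z$, one can compute a randomized statistic $R\in[e^{-\gamma},e^\gamma]$ such that*
$$\mathbb E[R\mid Y]=(\partial_zQ)\big(z,F(z,Y)\big).$$

*Proof.* Let $\kappa$ be the density of $\sigma Z$, and let $t=\tanh(y/2\sigma)$. The ratios $\sigma^i\kappa^{(i)}(y)/\kappa(y)$ for $i=1,2,3$ are $-t$, $(3t^2-1)/2$ and $t(2-3t^2)$. Hence
$$|\kappa^{(i)}|\le\sigma^{-i}\kappa\quad(i=1,2,3),\qquad\kappa(y+h)\le e^{|h|/\sigma}\kappa(y). \tag{12}$$

Let $V_1,V_2$ be independent and uniform on $[0,1]$, and put $\xi_i=(V_i-X_i)/N$. Then $|\xi_i|\le1/N=\gamma\sigma$. Define
$$f_0(y)=\mathbb E\,\kappa(y-\bar X),\quad f_1(y)=\mathbb E\,\kappa(y-\bar X-\xi_1),\quad f_2(y)=\mathbb E\,\kappa(y-\bar X-\xi_1-\xi_2).$$

For a binomial variable $K_N$ with parameters $N$ and $z$, and any function $g$,
$$\frac{d}{dz}\mathbb E\,g(K_N)=N\,\mathbb E\big[g(K_{N-1}+1)-g(K_{N-1})\big].$$
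Apply this identity twice, each time writing the difference as the integral of a derivative. With primes denoting derivatives in $y$, we get
$$\partial_yF=f_0,\qquad\partial_zF=-f_1,\qquad\partial_z^2F=(1-1/N)f_2'.$$

Differentiating $F(z,Q)=u$ once gives $\partial_zQ=\rho:=f_1/f_0$, evaluated at $y=Q$. By (12), $\rho\in[e^{-\gamma},e^\gamma]$. Set
$$R=\frac{\kappa(Y-\bar X-\xi_1)}{\kappa(Y-\bar X)}.$$
This statistic lies in the same interval. For every bounded measurable $g$ we have $\mathbb E[R\,g(Y)]=\int g f_1$. So $\mathbb E[R\mid Y]=\rho(Y)$, as required.

Differentiating a second time gives
$$\begin{aligned}
-f_0\,\partial_z^2Q&=(1-1/N)f_2'-2\rho f_1'+\rho^2f_0'\\
&=(f_2'-2f_1'+f_0')-f_2'/N-2(\rho-1)(f_1'-f_0')+(\rho-1)^2f_0'.
\end{aligned}$$
By the symmetry between $\xi_1$ and $\xi_2$, the first term is the expectation of a mixed second difference of $\kappa'$, with steps $\xi_1$ and $\xi_2$.

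Using (12) and $|\rho-1|\le\gamma e^\gamma$, the four terms are bounded in absolute value by $e^{2\gamma}f_0$ times
$$\gamma^2/\sigma,\qquad\gamma,\qquad2\gamma^2/\sigma,\qquad\gamma^2/\sigma,$$
respectively. Since $\gamma\le\sigma$, we obtain $|\partial_z^2Q|\le5e^{2\gamma}\gamma\le6\gamma$. ∎

**The procedure.** Let $\alpha=5\gamma$. From two coins of bias $\theta$, make one *compound coin*: output the first coin with probability $1-\alpha$, and the product of the two otherwise. Its bias is
$$z(\theta)=(1-\alpha)\theta+\alpha\theta^2 .$$
The curvature of $z(\theta)$ will absorb the second derivative in Claim 4.6.

At level $j$, use $N_j=2^{L+j}$ compound coins and $\sigma_j=2^{-j}$ to compute $Y_j$ and $R_j$ as in Claim 4.6. The claim applies because $1/(N_j\sigma_j)=\gamma\le\sigma_j$. Read one more original coin $X_j^*$. This uses $M_j$ coins in total.

Fix a $C^2$ function $c$ such that $c(x)=x$ on $[-1,1]$, and such that $|c|\le2$, $0\le c'\le1$ and $|c''|\le1$ everywhere. Set $w_0=Y_0$ and $R_0^*=R_0$. For $j\ge1$, set
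$$d_j=\frac{Y_j-w_{j-1}}{\epsilon_j},\qquad w_j=w_{j-1}+\epsilon_j\,c(d_j),\qquad R^*_j=\big(1-c'(d_j)\big)R^*_{j-1}+c'(d_j)R_j .$$
Finally, with $\zeta=(1+\alpha)e^\gamma$, set
$$r_j=\zeta^{-1}\,(1-\alpha+2\alpha X_j^*)\,R_j^* .$$
Since $R_j^*\in[e^{-\gamma},e^\gamma]$, we have
$$1\ge r_j\ge\frac{1-\alpha}{1+\alpha}\,e^{-2\gamma}\ge1-12\gamma.$$

**Stability.** This follows from $|c|\le2$. It also gives $\mathbb E|w_j|<\infty$, since $Y_0$ is integrable.

**Accuracy.** We have $N_j\sigma_j^2\ge1$. By Hoeffding's inequality and the logistic tail bound, $|Y_j-z(\theta)|\le2\lambda\sigma_j=\epsilon_j/3$ except with probability $4e^{-\lambda}$.

Suppose this holds for all $j$. Then $|Y_j-Y_{j-1}|\le\epsilon_j$, and by induction $w_j=Y_j$ for all $j$. Since $|z(\theta)-\theta|\le\alpha/4\le2\epsilon_j/3$, part (b) follows.

**Convexity.** Let $F_j$ and $Q_j$ be the distribution and quantile functions at level $j$. Put $u_j=F_j(z(\theta),Y_j)$ and $u=(u_0,\dots,u_L)$. The $u_j$ are independent and uniform, and $Y_j=Q_j(z(\theta),u_j)$.

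Substitute $Q_j(z,u_j)$ for $Y_j$ in the recursion for $w_j$, and call the result $G_j(z,u)$. Define $W_j(\theta,u)=G_j(z(\theta),u)$, so that $w_j=W_j(\theta,u)$. Write $a_j=c'(d_j)\in[0,1]$, and let dots denote derivatives in $z$. Then $G_0=Q_0$ and, for $j\ge1$,
$$\begin{aligned}
\dot G_j&=(1-a_j)\dot G_{j-1}+a_j\dot Q_j,\\
\ddot G_j&=(1-a_j)\ddot G_{j-1}+a_j\ddot Q_j+\epsilon_j^{-1}c''(d_j)\,(\dot Q_j-\dot G_{j-1})^2 .
\end{aligned}$$

By Claim 4.6 and induction, $\dot G_j\in[e^{-\gamma},e^\gamma]$. Therefore $(\dot Q_j-\dot G_{j-1})^2\le5\gamma^2$, and
$$|\ddot G_j|\le6\gamma+5\gamma^2\sum_{i=1}^L\epsilon_i^{-1}\le6\gamma+\frac{5\gamma}{3\lambda}\le7\gamma .$$
Since $\gamma\le1/64$ and $\alpha=5\gamma$,
$$\partial_\theta^2W_j=\ddot G_j\,z'(\theta)^2+2\alpha\,\dot G_j\ge-7\gamma(1+\alpha)^2+10\gamma e^{-\gamma}>0 .$$
So $W_j$ is convex in $\theta$ for every $u$.

It remains to compute $\mathbb E[r_j\mid u]$. For fixed $\theta$, conditioning on $u$ is the same as conditioning on $Y_0,\dots,Y_L$, and these determine all the $a_j$. The levels are independent, so Claim 4.6 gives $\mathbb E[R_j\mid u]=\dot Q_j$. The recursions for $R_j^*$ and $\dot G_j$ have the same coefficients, so $\mathbb E[R_j^*\mid u]=\dot G_j$.

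The coin $X_j^*$ is independent of $(u,R_j^*)$, and $\mathbb E[1-\alpha+2\alpha X_j^*]=z'(\theta)$. Thus
$$\mathbb E[r_j\mid u]=\zeta^{-1}z'(\theta)\,\dot G_j=\zeta^{-1}\,\partial_\theta W_j(\theta,u).$$
This completes the proof of Lemma 4.4. ∎
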